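\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\du}{\,{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}

\title{A short proof that point-wise distality is equivalent to the
shifted convolution property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally compact group has the shifted convolution property (SCP) if,
whenever the concentration functions of a probability measure $\mu$ do not
tend to zero, some sequence $\mu^nx^{-n}$ converges to the Haar measure of
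a compact subgroup normalised by $x$. Raja and Shah proved that the groups
with SCP are exactly the point-wise distal ones. We give a short proof of
their theorem for all locally compact groups. Distality yields SCP by
compactness arguments alone. For the converse, SCP forces each element to
normalise arbitrarily small compact subgroups with open normaliser and Lie
quotient, and in such a quotient it is enough to test a measure supported
on two points.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact Hausdorff group with identity $e$, and let
$\Aut(G)$ be its group of bi-continuous automorphisms. We call
$\alpha\in\Aut(G)$ {\it distal} if $e$ lies in the closure of
$\{\alpha^n(x)\mid n\geq1\}$ only when $x=e$. The group $G$ is
{\it point-wise distal} if the inner automorphism
$\Inn(g)\colon x\mapsto gxg^{-1}$ is distal for every $g\in G$. Compact,
discrete and nilpotent groups are examples.

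We write $P(G)$ for the set of regular Borel probability measures on $G$,
with the weak* topology. Convolution is written as a product, and inside a
product a point $x$ stands for the Dirac measure $\delta_x$. The images of
$\mu$ under inversion and under $\alpha\in\Aut(G)$ are $\check\mu$ and
$\alpha(\mu)$. The Haar probability measure of a compact subgroup $K$ is
$\omega_K$.

A measure $\mu\in P(G)$ has the {\it shifted convolution property} (SCP)
if either
\begin{enumerate}
\item[(i)] $\mu$ is {\it dissipating}, that is,
$\sup_{g\in G}\mu^n(Cg)\to0$ for every compact set $C\subset G$, or
\item[(ii)] $\mu^nx^{-n}\to\omega_K$ for some $x\in G$ and some compact
subgroup $K$ with $xKx^{-1}=K$.
\end{enumerate}
The group $G$ has SCP if every $\mu\in P(G)$ does.

Csisz\'ar \cite{Cs} showed that on a second countable group the powers of
a non-dissipating measure converge after suitable shifts. Groups carrying
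such measures were analysed by Hofmann and Mukherjea \cite{HM} and by
Jaworski, Rosenblatt and Willis \cite{JRW}. Eisele \cite{Ei}, following
Tortrat, obtained SCP for a class of groups that he named Tortrat groups.
Raja and Shah then proved that a locally compact group has SCP if and only
if it is point-wise distal (\cite{RS1}, Theorem 6.1). Theirs is the only
proof known to us. It deduces SCP from the structure theory of
non-dissipating measures (cf.\ \cite{JRW}), and it divides the converse
into three cases. The totally disconnected case uses Poisson boundaries and
the results of \cite{JR} on contraction groups. The compact case uses the
Kitchens--Schmidt theory of ergodic automorphisms \cite{KS} and a $p$-adic
analysis of solenoids. The Lie case uses a theorem of Abels \cite{Ab}.
Further arguments combine the cases and remove second countability.

Here we prove the same theorem without these tools and without a reduction
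to second countable groups. The main point is as follows. In a group with
SCP, no inner automorphism maps a compact subgroup properly into itself. In
\cite{RS1} this is used for shifts (Lemma 5.1), and the general statement
comes after the main theorem (Corollary 6.3). We show that this fact,
applied twice, reduces the whole converse to Lie groups
(Proposition \ref{inv}), so the totally disconnected and compact cases
never arise. For the other implication we apply distality directly to a
solution $(\nu,z)$ of $\mu\nu=\nu z$. Beyond basic measure theory and Lie
theory, we assume only the Gleason--Yamabe theorem, the Ellis--Numakura
lemma and Kronecker's theorem on roots of unity. The original proof also
depends on all three.

Section 2 states these results and establishes what we need about measures.
Section 3 concerns distality relative to a compact subgroup. Section 4
treats Lie groups, and Section 5 gives the reduction to them. The theorem
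is proved in Section 6.

\section{Preliminaries}

Lie groups are real, and may have any number of components. The identity
component of a group $F$ is $F^0$. A {\it limit point} of a sequence is the
limit of a subnet. We use the following classical results.

\begin{enumerate}
\item[(GY)] (Gleason--Yamabe; cf.\ \cite{MZ}, \cite{Ta}.) Every
neighbourhood of $e$ in a locally compact group contains a compact subgroup
$N$ which is normal in some open subgroup $O$ with $O/N$ a Lie group. A
locally compact group is a Lie group if and only if it has no small
subgroups, that is, some neighbourhood of $e$ contains no non-trivial
subgroup.

\item[(EN)] (Ellis--Numakura; cf.\ \cite{El}.) A non-empty compact
Hausdorff space with a semigroup law for which all the maps $p\mapsto pq$
are continuous contains an idempotent.

\item[(Kr)] (Kronecker.) If all complex roots of a monic integer polynomial
have absolute value one, then they are roots of unity.
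\end{enumerate}

Let $M(G)$ be the set of positive regular Borel measures of mass at most
one. It is compact in the weak* topology. On $M(G)$ the mass of a given
compact set is upper semicontinuous, and that of a given open set is lower
semicontinuous. Convolution on $M(G)$ is jointly continuous at each pair
with at least one member in $P(G)$. (To see this, cut that factor off by a
compactly supported continuous function which retains almost all its mass.)
We also use
$\supp(\lambda\sigma)=\overline{\supp\lambda\cdot\supp\sigma}$.

The first two lemmas are forms of standard facts (cf.\ \cite{He}, Theorems
1.2.21, 1.2.4 and 1.2.7). We include their proofs.

\begin{lemma}\label{factor}
Let $\lambda,\nu_n,\sigma_n\in P(G)$ satisfy $\lambda=\nu_n\sigma_n$ for
all $n\geq1$, and let $\nu\neq0$ be a limit point of $\{\nu_n\}$ in $M(G)$.
Then $\nu\in P(G)$, and $\lambda=\nu\sigma$ for some limit point
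$\sigma\in P(G)$ of $\{\sigma_n\}$.
\end{lemma}

\begin{proof}
Pass to a subnet along which $\nu_n\to\nu$ and $\sigma_n\to\sigma\in M(G)$.
As $\nu\neq0$, there are a compact set $C$ and $c>0$ with $\nu_n(C)\geq c$
eventually. Let $B$ be compact. If $x\in C$ and $y\notin C^{-1}B$, then
$xy\notin B$. Hence eventually
$$c\,\bigl(1-\sigma_n(C^{-1}B)\bigr)\leq 1-\lambda(B),$$
and the same inequality holds for $\sigma$. Since $\lambda(B)$ can be
arbitrarily close to one, $\sigma\in P(G)$. Continuity of convolution gives
$\lambda=\nu\sigma$, and so $\nu$ has mass one.
\end{proof}

\begin{lemma}\label{stab}
For $\nu\in P(G)$, the group $H_\nu=\{h\in G\mid\nu h=\nu\}$ is compact.
If $\tau\in P(G)$ and $\nu\tau=\nu$, then $\supp\tau\subset H_\nu$.
\end{lemma}

\begin{proof}
The group $H_\nu$ is closed, and it lies in $C^{-1}C$ for any compact $C$
with $\nu(C)>1/2$. Let $f$ be a real continuous function with compact
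support, and put $F_t(x)=\int f(ytx)\du\nu(y)$. The functions $F_t$ are
continuous. They are the left translates of $F_e$, so in $L^2$ of a left
Haar measure they have equal norms and depend continuously on $t$. From
$\nu\tau=\nu$ we get $\int F_t\du\tau(t)=F_e$, and therefore
$\int\|F_t-F_e\|_2^2\du\tau(t)=0$. Thus $F_t(e)=F_e(e)$ for each
$t\in\supp\tau$. As $f$ is arbitrary, $\nu t=\nu$.
\end{proof}

The next proposition is a weak form of Csisz\'ar's theory of tail
idempotents (cf.\ \cite{Cs}; see also \cite{HM}, \cite{JRW} and
\cite{HY}). The equation in (2) is derived from Csisz\'ar's convergence
theorem in the proof of Proposition 3.1 of \cite{Ra}. Since limit points
suffice for our purpose, the two lemmas above are all we need.

\begin{proposition}\label{eigen}
Let $\mu\in P(G)$ be non-dissipating. There exist $z\in G$ and
$\nu\in P(G)$ with $e\in\supp\nu$ such that, for $\alpha=\Inn(z)$ and
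$H=H_\nu$, the following hold:
\begin{enumerate}
\item[(1)] for any sequence $\{b_n\}$ in $G$, every limit point of
$\{\mu^nb_n\}$ in $P(G)$ belongs to $\nu P(G)$;
\item[(2)] $\mu\nu=\nu z$ and $\alpha(H)\subset H$;
\item[(3)] $\{\alpha^n(\check\nu\nu)\}$ has a limit point in $P(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $D=\bigcap_{k\geq1}\mu^kP(G)$. The set $\mu^kM(G)$ is compact and
contains $\mu^nb_n$ for $n\geq k$. Hence every non-zero limit point of a
sequence $\{\mu^nb_n\}$, divided by its mass, belongs to $D$.

As $\mu$ is non-dissipating, there are $a_n\in G$ and a compact set $C$
with $\limsup(\mu^na_n)(C)>0$. So $\{\mu^na_n\}$ has a limit point
$\nu\neq0$, and $D$ is non-empty. Multiplying all $a_n$ on the right by one
element, we arrange that $e\in\supp\nu$. Any $\lambda\in D$ can be written
as $(\mu^na_n)\sigma_n$ with $\sigma_n\in P(G)$. By Lemma \ref{factor},
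$\nu\in P(G)$ and $\lambda\in\nu P(G)$. Thus $\nu\in D\subset\nu P(G)$,
which proves (1).

(2) Since $\mu\nu\in D$, we have $\mu\nu=\nu\sigma$ with $\sigma\in P(G)$.
Next, $\nu\in\mu^{n+1}a_nP(G)$ for all $n$, and $\mu\nu$ is a limit point
of $\{\mu^{n+1}a_n\}$. So Lemma \ref{factor} gives $\sigma'\in P(G)$ with
$\nu=\mu\nu\sigma'=\nu\sigma\sigma'$. Choose $z$ with
$z^{-1}\in\supp\sigma'$. By Lemma \ref{stab}, $\supp\sigma\subset Hz$, and
hence $\mu\nu=\nu\sigma=\nu z$. For $h\in H$ we get
$\nu zh=\mu\nu h=\mu\nu=\nu z$, that is, $\alpha(h)\in H$.

(3) By (2), $\mu^n\nu=\nu z^n$. Hence $\nu=(\mu^na_n)\tau_n$, where
$\tau_n=a_n^{-1}\nu z^{-n}$. By Lemma \ref{factor}, $\{\tau_n\}$ has a
limit point $\tau\in P(G)$ with $\nu=\nu\tau$, and $\tau\in P(H)$ by Lemma
\ref{stab}. Then $\check\tau\tau\in P(H)$ is a limit point of
$\check\tau_n\tau_n=z^n\check\nu\nu z^{-n}$.
\end{proof}

When SCP is the hypothesis, we use it only through the following lemma.

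\begin{lemma}\label{test}
Let $g\in G$ and $\alpha=\Inn(g)$. Let $\lambda\in P(G)$ have support $S$
containing $e$, and let $C$ be a compact set containing
$S\alpha(S)\cdots\alpha^n(S)$ for all $n\geq0$. If $\mu=\lambda g$ has SCP,
then there is a compact subgroup $K$ with $S\subset K\subset CC^{-1}$ and
$\alpha(K)=K$.
\end{lemma}

\begin{proof}
The measures $\mu^ng^{-n}=\lambda\alpha(\lambda)\cdots\alpha^{n-1}(\lambda)$
are supported in $C$. Hence $\mu$ is non-dissipating, and
$\mu^n\check\mu^n$ is supported in $CC^{-1}$. Take $x$ and $K$ as in (ii).
Then $\mu^n\check\mu^n=(\mu^nx^{-n})(x^n\check\mu^n)\to\omega_K$, so
$K\subset CC^{-1}$. Passing to the limit in
$\mu(\mu^nx^{-n})=(\mu^{n+1}x^{-n-1})x$ gives $\mu\omega_K=\omega_Kx$, so
$Sg\subset Kx$. As $e\in S$, we have $Kg=Kx$. Therefore $g$ normalises $K$
and $S\subset K$.
\end{proof}

\section{Distal automorphisms and compact subgroups}

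In this section $G$ is locally compact, $\alpha\in\Aut(G)$ is distal, and
$H$ is a compact subgroup with $\alpha(H)\subset H$.

\begin{lemma}\label{orbit}
If $y\in G$ and the closure of $\{\alpha^n(y)\mid n\geq1\}$ meets $H$, then
$y\in H$. In particular, $\alpha(H)=H$.
\end{lemma}

When $\alpha(H)=H$ is assumed, this is contained in Theorem 3.1 of
\cite{RS1}. The proof below is the idempotent argument familiar from the
Auslander--Ellis theorem.

\begin{proof}
Extend $\alpha$ to the one-point compactification $X$ of $G$. The closure
$E$ of $\{\alpha^n\mid n\geq1\}$ in $X^X$ is a compact semigroup under
composition, and the maps $p\mapsto pq$ are continuous. The closed set
$\{p\in E\mid p(y)\in H\}$ is non-empty by hypothesis. It is a subsemigroup
because every element of $E$ maps $H$ into $H$. By (EN) it contains an
idempotent $p$. Put $h=p(y)\in H$, so that $p(h)=h$. Along a net with
$\alpha^n\to p$, both $\alpha^n(y)$ and $\alpha^n(h)$ converge to $h$. Thus
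$\alpha^n(h^{-1}y)\to e$, and $y=h$ by distality. The last assertion
follows on taking $y\in\alpha^{-1}(H)$.
\end{proof}

We now pass from points to measures. A chain of neighbourhoods, as in the
Kakutani--Kodaira theorem, takes the place of metrizability.

\begin{proposition}\label{meas}
If $\theta\in P(G)$ and $\{\alpha^n(\theta)\}$ has a limit point in $P(H)$,
then $\supp\theta\subset H$.
\end{proposition}

\begin{proof}
Let $V_0$ be any compact neighbourhood of $H$. Choose inductively compact
symmetric neighbourhoods $V_k$ of $H$ with
$V_{k+1}^2\cup\alpha(V_{k+1})\subset V_k$. Then $H'=\bigcap_kV_k$ is a
compact subgroup and $\alpha(H')\subset H'$. By hypothesis,
$\sup_{n\geq1}\theta(\alpha^{-n}(V_k))=1$ for each $k$. So for
$\theta$-almost every $y$, the set $\{\alpha^n(y)\mid n\geq1\}$ meets every
$V_k$. By compactness its closure meets $H'$, and Lemma \ref{orbit},
applied to $H'$, gives $y\in H'$. Hence $\supp\theta\subset H'\subset V_0$.
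As $V_0$ is arbitrary, $\supp\theta\subset H$.
\end{proof}

\section{Lie groups}

In this section $G$ is a Lie group with Lie algebra $\mathcal G$, and $A$
is the derivative at $e$ of an automorphism $\alpha$ of $G$. The first
lemma provides the two-point measures to which Lemma \ref{test} will be
applied. Such measures are used on totally disconnected groups in
\cite{JR}, and contracted directions are used on Lie groups in Proposition
2.7 of \cite{RS1}.

\begin{lemma}\label{small}
Suppose $A$ has an eigenvalue of absolute value less than one. For every
neighbourhood $B$ of $e$ there is $x\neq e$ such that $S=\{e,x\}$ satisfies
$S\alpha(S)\cdots\alpha^n(S)\subset B$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $\mathcal G$, and let $|a|$ be the distance from
$e$ to $a\in G^0$ in the associated left-invariant Riemannian metric. Then
$|ab|\leq|a|+|b|$ and $|\exp Y|\leq\|Y\|$. The real or imaginary part of a
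suitable eigenvector gives $X\in\mathcal G\setminus\{0\}$ with
$s=\sum_{n\geq0}\|A^nX\|<\infty$. For $t>0$ and $x=\exp(tX)$ we have
$\alpha^n(x)=\exp(tA^nX)$, so $|a|\leq ts$ for every
$a\in S\alpha(S)\cdots\alpha^n(S)$. Any sufficiently small $t$ will do.
\end{proof}

\begin{lemma}\label{lie}
If all eigenvalues of $A$ have absolute value one, then $\alpha$ is distal.
\end{lemma}

This is a special case of results of Conze and Guivarc'h \cite{CG} and
Abels \cite{Ab}. For a single automorphism there is a short direct proof.

\begin{proof}
Fix a sequence $\{n_k\}$ of positive integers. The set
$Q=\{x\in G\mid\alpha^{n_k}(x)\to e\}$ is an $\alpha$-invariant subgroup.
As $G$ is first countable, it is enough to show that $Q$ is trivial.

Suppose first that $G$ is a vector space. Then $Q$ is an invariant
subspace. Its complexification contains no eigenvector, since the iterates
of an eigenvector have constant norm. So $Q$ is trivial in this case.

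In general $Q\subset G^0$, because $G^0$ is open and $\alpha$-invariant.
The map $T\mapsto ATA^{-1}$ on $\End(\mathcal G)$ has only eigenvalues of
absolute value one, and for $x\in Q$,
$$A^{n_k}(\Ad(x)-I)A^{-n_k}=\Ad(\alpha^{n_k}(x))-I\to0 .$$
By the vector space case, $\Ad(x)=I$. So $Q$ lies in the centre $Z$ of
$G^0$, and therefore in the open $\alpha$-invariant subgroup
$Z^0\simeq\T^d\times\R^l$ of $Z$. The torus $\T^d$ is $\alpha$-invariant,
being the largest compact subgroup of $Z^0$. The vector space case, applied
to $Z^0/\T^d$, gives $Q\subset\T^d$.

On $\T^d$, written additively, $\alpha$ is an integer matrix whose
eigenvalues are among those of $A$. By (Kr), $\alpha^m-I$ is nilpotent on
$\T^d$ for some $m\geq1$. This endomorphism maps $Q$ into $Q$, and it is
injective on $Q$ because a point of $Q$ with finite orbit must be the
identity. Hence $Q$ is trivial.
\end{proof}

\section{Invariant Lie quotients}

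Let $G$ be a locally compact group. We call a compact subgroup $N$
{\it co-Lie} if its normaliser $\mathcal N(N)$ in $G$ is open and
$\mathcal N(N)/N$ is a Lie group. It is enough that $N$ be normal in some
open subgroup with Lie quotient, since a topological group with an open Lie
subgroup is a Lie group. By (GY), every neighbourhood of $e$ contains a
co-Lie subgroup. Automorphisms take co-Lie subgroups to co-Lie subgroups.
We need two more properties.

\begin{enumerate}
\item[(a)] {\it A co-Lie subgroup $N$ has an open neighbourhood $W$ such
that every subgroup contained in $W$ is contained in $N$.} Take for $W$ the
preimage of an open neighbourhood of the identity in $\mathcal N(N)/N$ that
contains no non-trivial subgroup.

\item[(b)] {\it If $N$ and $N'$ are co-Lie, so is $N\cap N'$.} Indeed,
$N\cap N'$ is a normal subgroup of the open group
$O=\mathcal N(N)\cap\mathcal N(N')$. The locally compact group
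$O/(N\cap N')$ injects continuously into
$\mathcal N(N)/N\times\mathcal N(N')/N'$. So it has no small subgroups and
is a Lie group.
\end{enumerate}

\begin{proposition}\label{inv}
Let $\alpha\in\Aut(G)$. Suppose that $\alpha(L)=L$ for every compact
subgroup $L$ such that $\alpha(L)\subset L$ or $\alpha(L)\supset L$. Then
every neighbourhood of $e$ contains a co-Lie subgroup $L$ with
$\alpha(L)=L$.
\end{proposition}

For a distal automorphism of a compact group, invariant Lie quotients are
obtained in Lemma 2.5 of \cite{RS2} by means of the descending chain
condition of \cite{KS}. Our proof adapts the first step of Willis's
construction of tidy subgroups \cite{Wi}, with property (a) as a substitute
for openness.

\begin{proof}
Take a co-Lie subgroup $N$ inside the given neighbourhood, and take $W$ as
in (a). Put
$$N_k=\bigcap_{i=0}^{k}\alpha^i(N),\qquad
N_\infty=\bigcap_{i\geq0}\alpha^i(N).$$
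Clearly $\alpha(N_\infty)\supset N_\infty$, so by hypothesis
$\alpha(N_\infty)=N_\infty\subset W$. The compact groups $\alpha(N_k)$
decrease to $\alpha(N_\infty)$, and $W$ is open. Hence
$\alpha(N_k)\subset W$ for some $k$, and then $\alpha(N_k)\subset N$ by
(a). It follows that
$$\alpha(N_k)=N\cap\alpha(N_k)=N_{k+1}\subset N_k .$$
A second use of the hypothesis gives $\alpha(N_k)=N_k$. By (b), $L=N_k$ is
co-Lie.
\end{proof}

\section{Locally compact groups}

The equivalence of (1) and (2) below is the theorem of Raja and Shah.
Condition (3) records the intermediate step of our proof.

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item[(1)] $G$ is point-wise distal;
\item[(2)] $G$ has SCP;
\item[(3)] for each $g\in G$, every neighbourhood of $e$ contains a co-Lie
subgroup $L$ normalised by $g$ such that all eigenvalues of $\Ad(gL)$ on
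the Lie algebra of $\mathcal N(L)/L$ have absolute value one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\mu\in P(G)$ be non-dissipating, and take $z$,
$\nu$ and $H$ from Proposition \ref{eigen}. As $\Inn(z)$ is distal, Lemma
\ref{orbit} gives $zHz^{-1}=H$, and Proposition \ref{meas} gives
$\supp(\check\nu\nu)\subset H$. Since $e\in\supp\nu$, it follows that
$\supp\nu\subset H$. But $\nu$ is right $H$-invariant, so $\nu=\omega_H$.
Now
$$\mu^nz^{-n}\omega_H=\mu^n\omega_Hz^{-n}=\omega_H ,$$
so the sequence $\{\mu^nz^{-n}\}$ lies in the compact set $P(H)$. By
Proposition \ref{eigen}(1), each of its limit points belongs to
$\omega_HP(G)$. It is therefore left $H$-invariant and equals $\omega_H$.
Thus $\mu^nz^{-n}\to\omega_H$.

\medskip
(2) $\Rightarrow$ (3). Suppose $h\in G$ and $F$ is a compact subgroup with
$hFh^{-1}\subset F$. Lemma \ref{test}, applied to $h$ with
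$\lambda=\omega_F$ and $C=F$, shows that $hFh^{-1}=F$. Given $g\in G$, we
take $h=g^{\pm1}$ and see that $\alpha=\Inn(g)$ satisfies the hypothesis of
Proposition \ref{inv}. So any given neighbourhood of $e$ contains a co-Lie
subgroup $L$ normalised by $g$. Let
$\pi\colon\mathcal N(L)\to\mathcal N(L)/L$ be the quotient map.

Suppose $\Ad(\pi(g))$ has an eigenvalue of absolute value different from
one. Replacing $g$ by $g^{-1}$ if necessary, we may assume that this
absolute value is less than one. Choose a compact neighbourhood $B$ of the
identity in $\mathcal N(L)/L$ such that $BB^{-1}$ contains no non-trivial
subgroup. By Lemma \ref{small} there is $x\in\mathcal N(L)\setminus L$ such
that, for $S=\{e,x\}$, all the sets $S\alpha(S)\cdots\alpha^n(S)$ lie in
the compact set $C=\pi^{-1}(B)$. Lemma \ref{test}, with
$\lambda=\frac12(\delta_e+\delta_x)$, gives a subgroup $K$ with
$x\in K\subset CC^{-1}$. Then $\pi(K)$ is a non-trivial subgroup inside
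$BB^{-1}$, a contradiction.

\medskip
(3) $\Rightarrow$ (1). Suppose $e$ is in the closure of
$\{g^nxg^{-n}\mid n\geq1\}$. Let $U$ be a neighbourhood of $e$, and take
$L\subset U$ as in (3). The open subgroup $\mathcal N(L)$ contains $g$ and
some $g^nxg^{-n}$, so it contains $x$. By Lemma \ref{lie}, $\Inn(gL)$ is
distal on $\mathcal N(L)/L$. Hence $x\in L\subset U$. This holds for every
$U$, so $x=e$.
\end{proof}

The proof also shows that SCP can be tested on two explicit families of
measures.

\begin{corollary}
A locally compact group $G$ has SCP if and only if the measures $\omega_Fg$
and $\frac12(\delta_g+\delta_h)$ have SCP for all $g,h\in G$ and all
compact subgroups $F$.
\end{corollary}

\begin{proof}
No other measures are used in the proof of (2) $\Rightarrow$ (3) in Theorem
\ref{main}.
\end{proof}

\begin{remark}
If $G$ is totally disconnected, its co-Lie subgroups are its compact open
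subgroups, and the eigenvalue condition in (3) is vacuous. In this case the
measures $\omega_Fg$ suffice, Section 4 is not needed, and van Dantzig's
theorem replaces (GY).
\end{remark}

\end{document}
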